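\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\jc}{\mathcal{J}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\Pq}{\mathbb{P}^4}

\begin{document}

\title{A short proof for subcanonical surfaces on quartics of $\Pq$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

The ground field is algebraically closed, of characteristic zero. Unstable
rank two bundles on $\mathbb{P}^n$, $n\geq 4$, are expected to split. Through
Serre's construction, this leads one to ask whether a smooth subcanonical
variety of codimension two which lies on a hypersurface of low degree must be a
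complete intersection. Ellia and Franco (\cite{EF}) proved this for quartics in
$\mathbb{P}^5$ and quintics in $\mathbb{P}^6$. Ellia, Franco and Gruson
(\cite{EFG}) then treated quartics in $\Pq$. This note gives a short proof of
their result:

\begin{theorem}[Ellia--Franco--Gruson]\label{main}
A smooth surface $S\subset\Pq$ such that $\omega_S\simeq\oc_S(e)$ for some
integer $e$, and such that $h^0(\ic_S(4))\neq 0$, is a complete intersection.
\end{theorem}

The abelian surfaces of Horrocks and Mumford (\cite{HM}) show that four cannot
be replaced by five.

The plan is as follows. Suppose that $S$ is a counterexample, and let $G$ be
the first twist of its rank two bundle which has a section. This section
vanishes on a surface $Z$. The theorems of Severi and Kodaira give three
vanishings for $G$ (Lemma \ref{van}). These force $Z_{red}$ to be a union of
planes (Section \ref{planes}), and they force the structure sheaf of a general
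hyperplane section of $Z$ to be an iterated extension of trivial bundles on
lines (Section \ref{multiple}). An Euler characteristic then gives $e=1$, and a
few more lines exclude this value (Section \ref{end}).

The surface $Z$ comes from \cite{EF} and \cite{EFG}. From \cite{EFG} we also
take the first half of Lemma \ref{restr} and the idea of showing that a multiple
plane in $Z$ is primitive in codimension one (Section 2 of that paper). We prove
both here. The simplification is due to two observations.
\begin{enumerate}
\item By duality, Severi's theorem bounds $h^2(\oc_Z(-2))$. This rules out at
once all components of $Z_{red}$ of degree at least three. In \cite{EFG} these
require the bound $\deg Z\leq 9$ deduced from \cite{EP}, the genus estimates of
\cite{EF}, the geometry of singular quartics, and a case by case study of
multiple structures on cubic scrolls and cones.
\item The instability of $G$ on a plane is bounded by Kodaira's theorem. This
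replaces the study of plane curves and multisecant lines of $S$ in \cite{EFG}.
\end{enumerate}
The argument also covers the two cases which \cite{EFG} quotes from elsewhere,
namely surfaces on a cubic (Koelblen, \cite{K}) and surfaces with $e\leq 1$
(Ballico--Chiantini, \cite{BC}).

\section{Preliminaries.}

We use the following classical results. Here $S\subset\Pq$ is a smooth surface
of degree $d$.

\begin{itemize}
\item[(A)] (Serre; see \cite{OSS}, Ch.~I, \S 5.) If $\omega_S\simeq\oc_S(e)$,
there is an exact sequence $0\to\oc\to E\to\ic_S(e+5)\to 0$, where $E$ is a rank
two bundle with $c_1(E)=e+5$ and $c_2(E)=d$. If $E$ splits, then $S$ is a
complete intersection.
\item[(B)] (Severi, \cite{S}.) We have $h^1(\ic_S(1))=0$, unless $S$ is a
projected Veronese surface. The latter is not subcanonical.
\item[(C)] (Kodaira's theorem in Mumford's form, \cite{M}.) If $A$ is an ample
line bundle on a normal projective surface, then $h^1(A^{-1})=0$.
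\item[(D)] If $\omega_S\simeq\oc_S(1)$, then $12\chi(\oc_S)=d(17-d)$ by the
double point formula (\cite{Ha}, Appendix A, 4.1.3). Moreover $\chi(\oc_S)>0$,
as for every surface of general type (\cite{B}, X.4).
\end{itemize}

\begin{lemma}\label{neg}
Theorem \ref{main} holds if $e<0$.
\end{lemma}

\begin{proof}
We may assume that $S$ lies in no hyperplane, so that $d\geq 3$. By (C), duality
and Riemann--Roch, $h^0(\oc_S(m))=1+dm(m-e)/2$ for $m\geq 0$. By (B),
$h^0(\oc_S(1))=5$. Thus $d(1-e)=8$, which gives $d=4$ and $e=-1$. Now
$h^0(\oc_S(2))=13$, so $S$ lies on two distinct irreducible quadrics. Having
degree four, it is their intersection.
\end{proof}

\begin{notations}\label{not}
From now on $S$ is a counterexample to Theorem \ref{main}, so $e\geq 0$. Let
$s\leq 4$ be the least degree of a hypersurface containing $S$, and put
$G=E(s-e-5)$:
\begin{equation}\label{seqS}
0\to\oc(s-e-5)\to G\to\ic_S(s)\to 0 .
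\end{equation}
The Chern classes of $G$ are
$$c:=c_1(G)=2s-e-5\leq 3,\qquad z:=c_2(G)=d-s(e+5-s).$$
By (\ref{seqS}), $G$ has a section $\sigma\neq 0$, while $h^0(G(-1))=0$. Hence
$\sigma$ does not vanish on a divisor. It does vanish somewhere, because $G$
does not split. Its zero scheme $Z$ is therefore a locally complete intersection
surface of degree $z>0$, with
\begin{equation}\label{seqZ}
0\to\oc\stackrel{\sigma}{\to} G\to\ic_Z(c)\to 0,
\qquad \omega_Z\simeq\oc_Z(c-5).
\end{equation}
We write $G_\Lambda$ for the restriction of $G$ to a linear subspace $\Lambda$.
\end{notations}

\begin{lemma}\label{van}
We have $h^1(G(-3))=h^1(G(-4))=h^2(G(-5))=0$.
\end{lemma}

\begin{proof}
By (\ref{seqS}), for every $j$,
\begin{equation}\label{coh}
H^1(G(j))\simeq H^1(\ic_S(s+j)),\qquad H^2(G(j))\simeq H^1(\oc_S(s+j)).
\end{equation}
The first group is zero if $s+j\leq 0$, since $S$ is integral, and if $s+j=1$,
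by (B). The second is zero if $s+j<0$, by (C).
\end{proof}

\begin{lemma}\label{restr}
For every hyperplane $H$ and every plane $\Pi$,
$$h^0(G_H(-2))=0,\qquad h^0(G_\Pi(-3))=0 .$$
In particular $Z$ contains no divisor of degree $\geq 2$ of a hyperplane.
\end{lemma}

\begin{proof}
We may take $\Pi\subset H$. Consider the exact sequences
\begin{gather*}
H^0(G(-2))\to H^0(G_H(-2))\to H^1(G(-3)),\\
H^1(G(-4))\to H^1(G_H(-4))\to H^2(G(-5)),\\
H^0(G_H(-3))\to H^0(G_\Pi(-3))\to H^1(G_H(-4)).
\end{gather*}
In the first two, the outer terms vanish by \ref{not} and Lemma \ref{van}.
Hence the outer terms of the third vanish as well. Finally, if $\sigma|_H\neq 0$
vanished on a divisor of degree $r\geq 2$, dividing by its equation would give a
non-zero section of $G_H(-r)$.
\end{proof}

\section{$Z_{red}$ is a union of planes.}\label{planes}

\begin{proposition}\label{comp}
Every irreducible component of $Z_{red}$ is a plane, and no two of these planes
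meet along a line.
\end{proposition}

\begin{proof}
By (\ref{seqZ}), $h^1(\ic_Z(c-3))=h^1(G(-3))=0$. Serre duality on $Z$ and the
inequality $c\leq 3$ give
$$h^2(\oc_Z(-2))=h^0(\oc_Z(c-3))\leq h^0(\oc_{\Pq}(c-3))\leq 1 .$$

Let $T$ be a component of $Z_{red}$ and let $\nu:\tilde T\to T$ be its
normalization. The cokernel of $\oc_Z\to\nu_*\oc_{\tilde T}$ is supported in
dimension at most one, and $\dim Z=2$. So
$H^2(\oc_Z(-2))\to H^2(\oc_{\tilde T}(-2))$ is surjective.

Let $C\subset\tilde T$ be the preimage of a general hyperplane. It is a smooth
connected curve, and $\deg\oc_C(1)=\deg T$. In the exact sequence
$$H^1(\oc_{\tilde T}(-1))\to H^1(\oc_C(-1))\to H^2(\oc_{\tilde T}(-2))$$
the first term is zero by (C). Therefore
$$\deg T+g(C)-1=h^1(\oc_C(-1))\leq h^2(\oc_Z(-2))\leq 1 .$$
Thus $\deg T\leq 2$, and $T$ lies in a hyperplane. By Lemma \ref{restr}, $T$ is
a plane. Two planes meeting along a line form a divisor of degree two in a
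hyperplane, so the same lemma gives the second assertion.
\end{proof}

\section{Multiple structures on the planes of $Z$.}\label{multiple}

Let $\Pi\subset Z$ be a plane, with equations $x=y=0$. Since
$\ic_\Pi/\ic_\Pi^2\simeq\oc_\Pi(-1)^{\oplus 2}$, the class of $\sigma$ modulo
$\ic_\Pi^2G$ can be written as
$$x\sigma_1+y\sigma_2,\qquad \sigma_1,\sigma_2\in H^0(G_\Pi(-1)).$$

\begin{lemma}\label{first}
Either $Z$ is reduced at the general point of $\Pi$, or
$$\sigma\equiv (fx+gy)\,u \pmod{\ic_\Pi^2G},$$
where $f,g$ are independent linear forms on $\Pi$ and $u\in H^0(G_\Pi(-2))$ has
finitely many zeros.
\end{lemma}

\begin{proof}
If $\sigma_1\wedge\sigma_2\neq 0$, the components of $\sigma$ generate $\ic_\Pi$
at the general point of $\Pi$, and we are in the first case. Otherwise
$\sigma_1$ and $\sigma_2$ are sections of a saturated rank one subsheaf of
$G_\Pi(-1)$. This subsheaf is a line bundle $\oc_\Pi(a)$, and its inclusion is a
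section $u$ of $G_\Pi(-1-a)$ with finitely many zeros. By Lemma \ref{restr},
$a\leq 1$.

The sections $\sigma_1,\sigma_2$ are linearly independent over the ground field.
If they were not, a linear change of $x,y$ would make $\sigma_1=0$. Then $Z$
would contain the double plane $x^2=y=0$, contrary to Lemma \ref{restr}. Hence
$a=1$, and $\sigma_1=fu$, $\sigma_2=gu$ with $f,g$ independent.
\end{proof}

\begin{proposition}\label{acyclic}
If $H$ is a general hyperplane and $Y=Z\cap H$, then
$$h^0(\oc_Y(-1))=h^1(\oc_Y(-1))=0 .$$
\end{proposition}

\begin{proof}
By Proposition \ref{comp}, the locally complete intersection curve $Y$ is
supported on disjoint lines. Let $X$ be the connected component of $Y$ supported
on $L=\Pi\cap H$. Since $\oc_L(-1)$ has no cohomology, it suffices to find a
finite filtration of $\oc_X$ whose quotients are all isomorphic to $\oc_L$.

In the first case of Lemma \ref{first}, $X$ is generically reduced and has no
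embedded points, so $X=L$.

In the second case, $L$ avoids the zeros of $u$ and the point $f=g=0$. Let
$\ic_L$ be the ideal of $L$ in $H$. Near a point of $L$, trivialize $\oc(1)$ and
choose a frame of $G_H$ whose first vector restricts to $u$ on $L$. In this
frame $\sigma|_H=(v,w)$, with
$$v\equiv fx+gy,\qquad w\equiv 0 \pmod{\ic_L^2}.$$
So $v=0$ is a germ of smooth surface containing $L$, and $X$ is the divisor of
$w$ on this surface. It follows that $X$ is the divisor $mL$, where $m=\deg X$.

Let $\jc$ be the ideal of $L$ in $X$. The local description shows that $\jc^m=0$
and that multiplication gives isomorphisms
$(\jc/\jc^2)^{\otimes i}\simeq\jc^i/\jc^{i+1}$ for $0\leq i<m$. It also shows
that $\jc/\jc^2$ is the cokernel of
$$\oc_L(-2)\xrightarrow{\ (f,g)\ }\oc_L(-1)^{\oplus 2}\simeq\ic_L/\ic_L^2 .$$
As $f$ and $g$ have no common zero on $L$, this cokernel is $\oc_L$. The powers
of $\jc$ form the required filtration.
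\end{proof}

\begin{corollary}\label{ctwo}
We have $c=2$. Consequently $s=4$, $e=1$ and $d=z+8$.
\end{corollary}

\begin{proof}
The curve $Y$ has degree $z>0$ and $\omega_Y\simeq\oc_Y(c-4)$. Hence
$\chi(\oc_Y)=z(4-c)/2$ and
$$0=\chi(\oc_Y(-1))=z(2-c)/2 .$$
So $c=2$, that is, $2s=e+7$. Since $e\geq 0$ and $s\leq 4$, the rest follows.
\end{proof}

\section{End of the proof.}\label{end}

Only the case $\omega_S\simeq\oc_S(1)$ is left. One could stop here, since every
such surface is a complete intersection by \cite{BC}. We finish directly
instead, using the skew-symmetry which underlies the mod $2$ invariant of Atiyah
and Rees (\cite{AR}).

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be a counterexample, as in \ref{not}. By Corollary \ref{ctwo}, we have
$s=4$, $e=1$, $c=2$ and $d=z+8\geq 9$. By (D), $d(17-d)$ is a positive multiple
of $12$, so $d=9$ or $d=12$.

If $d=9$, then $Z$ is a plane. By (\ref{seqZ}),
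$h^0(G(-1))=h^0(\ic_Z(1))\neq 0$, contrary to \ref{not}.

If $d=12$, then $\chi(\oc_S)=5$. By (B), $p_g(S)=h^0(\oc_S(1))=5$, so
$h^1(\oc_S)=1$. Let $\eta$ span $H^1(\oc_S)$, and let $h$ be the equation of a
general hyperplane $H$. Restricting (\ref{seqZ}) to $H$ and applying Proposition
\ref{acyclic}, we get
$$h^1(G_H(-3))=h^1(\ic_{Y,H}(-1))=h^0(\oc_Y(-1))=0 .$$
So multiplication by $h$ is injective from $H^2(G(-4))$ to $H^2(G(-3))$. By
(\ref{coh}), this map is
$$h:H^1(\oc_S)\to H^1(\oc_S(1))\simeq H^1(\omega_S).$$
Thus $h\eta\neq 0$. Since $\eta$ spans $H^1(\oc_S)$, Serre duality gives
$\eta\cup h\eta\neq 0$ in $H^2(\omega_S)$. But
$\eta\cup h\eta=h(\eta\cup\eta)=0$, because the cup product on $H^1(\oc_S)$ is
alternating. This contradiction proves the theorem.
\end{proof}

\end{document}
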